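\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbL{\mathbb{L}}
\def\id{\mathrm{id}}
\def\op{\mathrm{op}}
\def\Loc{\mathbf{Loc}}
\def\Set{\mathbf{Set}}
\def\AQFT{\mathbf{AQFT}}
\def\Fun{\mathbf{Fun}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\CCC{\mathfrak{C}}
\def\FFF{\mathfrak{F}}
\def\cA{\mathcal{A}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cK{\mathcal{K}}
\def\sA{\mathsf{A}}
\def\sC{\mathsf{C}}
\def\su{\mathsf{u}}
\DeclareMathOperator*{\colim}{colim}
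\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand\und[1]{\underline{#1}}
\newcommand\ovr[1]{\overline{#1}}
\def\sk{\vspace{1mm}}

\title{Strictification of the homotopy time-slice axiom\\ for locally covariant AQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the homotopy time-slice axiom can be strictified for all additive locally covariant algebraic quantum field theories (AQFTs) with values in chain complexes, in every spacetime dimension. The main geometric step is to show that the $\infty$-categorical localization of the category of globally hyperbolic Lorentzian manifolds at the Cauchy morphisms is an ordinary category. Additivity cannot be dropped: in every dimension $m\geq 3$ we construct a locally covariant AQFT that satisfies the homotopy time-slice axiom and is not weakly equivalent to any theory satisfying the strict one. This settles a question of Benini, Carmona and Schenkel, except for non-additive theories in dimension two.
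\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A locally covariant algebraic quantum field theory (AQFT) \cite{BFV} assigns an algebra of observables to every globally hyperbolic spacetime of a fixed dimension $m$. Its dynamics is encoded in the time-slice axiom, by which every Cauchy morphism induces an isomorphism of algebras. For gauge theories the observables form dg-algebras, and in examples such as \cite{BBS} Cauchy morphisms induce only quasi-isomorphisms. This weaker property is known as the {\em homotopy time-slice axiom}. Constructions like the relative Cauchy evolution require inverses of these maps, so one would like to replace such a theory by a weakly equivalent one that satisfies the axiom strictly.
\sk

Benini, Carmona and Schenkel \cite{BCS} expressed this problem through a Quillen adjunction
\begin{equation}\label{eqn:intro}
L_!\,:\,\mathcal{L}_{\widehat{W}}\AQFT(\ovr{\mathbf{C}})~\rightleftarrows~\AQFT\big(\ovr{\mathbf{C}}[W^{-1}]\big)\,:\,L^\ast
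\end{equation}
between theories with the homotopy axiom and theories with the strict axiom on an orthogonal category $\ovr{\mathbf{C}}$. They showed that it is a Quillen equivalence if the localization is reflective, and they gave a second criterion for empty orthogonality relations, which extends a result of Bruinsma, Fewster and Schenkel \cite{BFS}. Their theorems cover nets on a fixed spacetime, conformal theories for $m=2$, locally covariant theories for $m=1$, and a single relative Cauchy evolution. Benini, Carmona, Grant-Stuart and Schenkel \cite{BCGS} later obtained a strictification theorem from an operadic calculus of left fractions. Arakawa, Carmona and Pratali \cite{ACP} treated both left and right fractions and found further criteria for operadic localizations. The strictification results for the time-slice axiom in these two works concern a fixed spacetime. The case of the category $\Loc_m$ of {\em all} spacetimes of dimension $m\geq 2$ was left open in \cite{BCS} and, to our knowledge, has remained so. Its localization is neither reflective nor given by a calculus of fractions, see Remark \ref{rem:nofractions}.
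\sk

In this paper we prove the following results about $\Loc_m$. They hold whether or not spacetimes are required to be connected.
\begin{itemize}
\item[(i)] For every $m\geq 1$, the ordinary localization $\Loc_m\to\Loc_m[W^{-1}]$ at the Cauchy morphisms is an $\infty$-categorical localization (Theorem \ref{theo:localization}).
\item[(ii)] For every $m\geq 1$, the adjunction \eqref{eqn:intro} induces an equivalence between the homotopy theories of {\em additive} AQFTs on its two sides. In particular, every additive locally covariant AQFT with the homotopy time-slice axiom is weakly equivalent to one that satisfies both Einstein causality and the time-slice axiom strictly (Theorem \ref{theo:additive}).
\item[(iii)] For every $m\geq 3$, there is a locally covariant AQFT with the homotopy time-slice axiom that has no such replacement. Hence \eqref{eqn:intro} is {\em not} a Quillen equivalence (Theorem \ref{theo:failure}).
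\end{itemize}
Additivity means that the observables of a spacetime are exhausted, up to quasi-isomorphism, by those of its relatively compact regions. It is the homotopy invariant form of a condition from \cite{BPS}, and it holds for theories generated by compactly supported observables, such as those of \cite{BBS}. We do not decide whether additivity is needed for $m=2$.
\sk

The mechanism behind (i) and (ii) is that finitely many Cauchy extensions of a spacetime can be glued together as soon as any two of them can. The gluing follows the method of Choquet-Bruhat and Geroch \cite{CBG}. The use we make of it was suggested by Dehornoy's $3$-Ore condition for monoids \cite{Dehornoy} and by the role of Gromov's flag condition for state complexes \cite{GP}. We combine it with a small object argument built from three-arrow zig-zags, as they appear in \cite{DK}. The passage from categories to AQFTs rests on the Koszul resolution of partially commutative algebras, which goes back to Fr\"oberg \cite{Froberg}.
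\sk

The paper is organized as follows. Section \ref{sec:prelim} collects the geometric and homotopical tools. Section \ref{sec:functors} proves (i). In Section \ref{sec:additive} we show that, for germs along compact sets, pairwise causal disjointness in the localized category implies joint causal disjointness, and we deduce (ii). In Section \ref{sec:failure} we show that this implication fails for four regions placed at the corners of a null quadrilateral, and we deduce (iii). Appendix \ref{app:gluing} contains the proof of the gluing statement, and Appendix \ref{app:connected} transfers our results to connected spacetimes.


\section{\label{sec:prelim}Preliminaries}

\subsection{\label{subsec:geometry}Regions and Cauchy extensions}
Fix $m\geq 1$. The objects of $\Loc=\Loc_m$ are the oriented and time-oriented globally hyperbolic Lorentzian $m$-manifolds, which may be disconnected or empty. The morphisms are the isometric embeddings that preserve both orientations and have open and causally convex image. We tacitly pass to an equivalent small category. A {\em region} of $N\in\Loc$ is an open causally convex subset, and we often identify a morphism with its image. A region is {\em Cauchy} if it contains a Cauchy surface of $N$, and $W$ denotes the corresponding class of morphisms. We write $A\Subset N$ for a relatively compact region. By a {\em curve} of $N$ we mean an inextendible future-directed continuous causal curve. We shall use the following standard facts, see e.g.\ \cite{ONeill,BGP,Minguzzi}.
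\begin{itemize}
\item[(G1)] An open set $A$ is a region if and only if each curve meets it in a (possibly empty) interval. The non-empty such intervals are the curves of $A$. One has $J^\pm(A)=I^\pm(A)$ and $I^+(A)\cap I^-(A)=A$. The {\em hull} $I^+(O)\cap I^-(O)$ of an open set $O$ is a region, which is relatively compact if $O$ is.
\item[(G2)] A region is Cauchy if and only if every curve meets it. For a region $A\subseteq N$, let $D_N(A)$ be the set of points $p$ such that every curve through $p$ meets $A$. Then $D_N(A)$ is a region in which $A$ is Cauchy.
\item[(G3)] For compact $K$, the sets $J^\pm(K)$ are closed and meet each Cauchy surface in a compact set.
\item[(G4)] Two morphisms that agree on a Cauchy region are equal. (A Cauchy region meets every connected component, and local isometries of connected manifolds are determined by their $1$-jet at a point.)
\end{itemize}

We call two regions $A,B\subseteq N$ {\em linked} if $A\cup B$ is a region. Equivalently, every curve that meets both $A$ and $B$ meets $A\cap B$.
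\begin{lem}\label{lem:linked}
\begin{itemize}
\item[a)] If $B$ contains a Cauchy region of $A$, then $A$ and $B$ are linked and $B$ is Cauchy in $A\cup B$.
\item[b)] If $A_0,\dots,A_k$ are pairwise linked, then $A_0$ and $A_1\cap\dots\cap A_k$ are linked.
\end{itemize}
\end{lem}
\begin{proof}
In a), every curve that meets $A$ meets $A\cap B$. Item b) holds because finitely many pairwise intersecting intervals have a common point.
\end{proof}

\begin{defi}
A {\em Cauchy extension} of $M$ is a morphism $M\to P$ in $W$. It is {\em compatible} with a morphism $M\to N$ if the span $N\leftarrow M\to P$ can be completed to a commutative square in $\Loc$. We then also say that $N$ and $P$ are compatible over $M$.
\end{defi}

The next proposition is proven in Appendix \ref{app:gluing}.
\begin{propo}\label{prop:gluing}
Let $M$ be a region of $N$ and a Cauchy region of $P$.
\begin{itemize}
\item[a)] If $N$ and $P$ are compatible, then the union of their images in any commutative square is a pushout $N\vee_M P$ in $\Loc$, and $N$ is Cauchy in it.
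\item[b)] There is a largest region $M\subseteq R\subseteq P$ such that $M\to N$ extends to a morphism $R\to N$.
\item[c)] There is a set $\Gamma\subseteq (N\setminus M)\times(P\setminus M)$, whose elements we call {\em conflicts}, with the following two properties. Regions $M\subseteq N'\subseteq N$ and $M\subseteq P'\subseteq P$ are compatible over $M$ if and only if $N'\times P'$ contains no conflict. If $(p,q)\in\Gamma$ and $q\in I^\pm_P(B)$ for a region $B\subseteq M$, then $p\in I^\pm_N(B)$.
\end{itemize}
\end{propo}

\begin{cor}\label{cor:gluing}
In the same situation, the following hold for regions that contain $M$.
\begin{itemize}
\item[a)] If $P$ is compatible with $N_1,N_2\subseteq N$, then it is compatible with the hull of $N_1\cup N_2$.
\item[b)] If $N$ is compatible with $P_1,\dots,P_k\subseteq P$, then it is compatible with $P_1\cup\dots\cup P_k$.
\end{itemize}
Moreover:
\begin{itemize}
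\item[c)] Finitely many pairwise compatible Cauchy extensions of $M$ embed, under $M$, into a common Cauchy extension.
\end{itemize}
\end{cor}
\begin{proof}
For a), let $(p,q)$ be a conflict with $p$ in the hull. We have $q\in I^+(M)\cup I^-(M)$, say $q\in I^+(M)$, and hence $p\in I^+(M)$. Also $p\in I^-(N_i)$ for some $i$. Thus $p\in N_i$, which is excluded. In b), the union is a region by Lemma \ref{lem:linked} a), and the claim follows from Proposition \ref{prop:gluing} c). Item c) follows from b) by induction.
\end{proof}

\begin{rem}\label{rem:nofractions}
Let $m\geq 2$, let $N$ be Minkowski spacetime and $M=\{t<0\}$. Let $P$ be a conformal rescaling of $N$ that agrees with $N$ on $M$ and is not flat near any point of $\{t=0\}$. Then $N$ and $P$ are not compatible, because a commutative square would identify their hypersurfaces $\{t=0\}$. Hence the localization of $\Loc$ at $W$ is not reflective and has no calculus of left fractions. It has no calculus of right fractions either, since $N$ contains disjoint Cauchy regions.
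\end{rem}

\subsection{\label{subsec:AQFT}AQFTs and the two time-slice axioms}
Causal disjointness $\perp$ turns $\Loc$ into an orthogonal category $\ovr{\Loc}$ in the sense of \cite{BSW}. A morphism $U_1\sqcup\dots\sqcup U_n\to N$ is the same thing as a tuple of pairwise orthogonal morphisms $U_i\to N$. We write $L:\Loc\to\Loc_W:=\Loc[W^{-1}]$ for the ordinary localization. The orthogonal pairs of $\ovr{\Loc_W}$ are those of the form $(g\,L(f_1)\,h_1,\,g\,L(f_2)\,h_2)$ with $f_1\perp f_2$. Disjoint union preserves $W$, so it descends to $\Loc_W$. Therefore two morphisms $U_1\to N\leftarrow U_2$ of $\Loc_W$ are orthogonal if and only if they are the restrictions of some morphism $U_1\sqcup U_2\to N$. For any tuple $\und{U}=(U_1,\dots,U_n)$, restriction gives a map
\begin{equation}\label{eqn:kappa}
\kappa_{\und{U}}\,:\,\Loc_W(U_1\sqcup\dots\sqcup U_n,N)~\longrightarrow~\Loc_W^\perp(\und{U};N)
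\end{equation}
to the set of pairwise orthogonal tuples of $\Loc_W$-morphisms $U_i\to N$.
\sk

Let $\bbK$ be a field of characteristic $0$. An AQFT on an orthogonal category is a functor to unital dg-algebras over $\bbK$ such that orthogonal morphisms have graded commuting images. We use the projective model structure \cite[Theorem 2.17]{BCS}, whose weak equivalences are the object-wise quasi-isomorphisms. We call $\AAA\in\AQFT(\ovr{\Loc})$ {\em strict} if it sends $W$ to isomorphisms. The functor $L^\ast$ identifies $\AQFT(\ovr{\Loc_W})$ with the full subcategory of strict theories \cite[Corollary 2.15]{BCS}.

\begin{defi}
A theory $\AAA\in\AQFT(\ovr{\Loc})$ is {\em additive} if $\colim_{A\Subset N}\AAA(A)\to\AAA(N)$ is a quasi-isomorphism for all $N\in\Loc$.
\end{defi}
This colimit is filtered, so additivity is invariant under weak equivalences.
\sk

Let $\cA$ be the presentable $\infty$-category underlying $\AQFT(\ovr{\Loc})$, and let $\mathcal{A}lg$ and $\mathcal{C}h$ be the $\infty$-categories of dg-algebras and chain complexes. AQFTs are algebras over a colored operad \cite{BSW}, so their sifted homotopy colimits are computed object-wise in $\mathcal{C}h$, see \cite[Theorem 4.1.1]{Hinich} and \cite[Proposition 3.2.3.1]{HA}. In particular, the functors
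\begin{equation}
\su\,:\,\cA\longrightarrow\Fun(\Loc,\mathcal{A}lg)\quad,\qquad \Lambda:=L^\ast\,\bbL L_!\,:\,\cA\longrightarrow\cA
\end{equation}
preserve sifted colimits, where $\su$ is the (conservative) forgetful functor. We denote the derived unit by $\eta:\id\to\Lambda$.
\sk

For a finite family $\cU=(U_\alpha,r_\alpha)_\alpha$ of spacetimes and integers, let $\FFF(\cU)$ be the cofibrant AQFT that is freely generated by one cycle of degree $r_\alpha$ on each $U_\alpha$. The set $\widehat{W}$ in \eqref{eqn:intro} consists of the morphisms $\FFF(P,r)\to\FFF(M,r)$ induced by Cauchy morphisms $M\to P$. The $\widehat{W}$-local objects are the theories with the homotopy time-slice axiom, and $\mathcal{L}_{\widehat{W}}\AQFT(\ovr{\Loc})$ presents the corresponding reflective subcategory of $\cA$, see \cite{Carmona} and \cite[Theorem 2.21]{BCS}.
\sk

We will repeatedly use that, for a class of objects closed under finite coproducts, the closure under sifted colimits is closed under all colimits. Since the $\FFF(U,r)$ jointly detect equivalences, it follows that the $\FFF(\cU)$ generate $\cA$ under sifted colimits.

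\subsection{\label{subsec:local}Local equivalences of functors}
Let $\mathcal{V}$ be a presentable $\infty$-category. A functor $\Loc\to\mathcal{V}$ is {\em local} if it sends $W$ to equivalences. A morphism in $\Fun(\Loc,\mathcal{V})$ is a {\em local equivalence} if it induces equivalences on mapping spaces into all local functors. Local equivalences satisfy two-out-of-three. They are stable under colimits, retracts, and post-composition with left adjoint functors $\mathcal{V}\to\mathcal{V}'$. A local equivalence between local functors is an equivalence.
\sk

Functors to $\Set$ will be regarded as functors to spaces. By the Yoneda lemma, $\Loc(P,-)\to\Loc(M,-)$ is a local equivalence for every Cauchy morphism $M\to P$. Likewise, $\Loc(U,-)$ maps by a local equivalence to the local functor corepresented by $U$ in the $\infty$-categorical localization of $\Loc$ at $W$.


\section{\label{sec:functors}Strictification theorem for functors}
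In this section we show that corepresentable functors can be made local without leaving the category of sets. The following property is the one that survives each step of the construction.
\begin{defi}
A functor $X:\Loc\to\Set$ is {\em convex} if it sends all morphisms to injections and if $X(A)\cap X(B)=X(A\cap B)$ in $X(N)$, for all linked regions $A,B\subseteq N$. A convex functor is {\em additive} if every element of $X(N)$ lies in $X(A)$ for some $A\Subset N$.
\end{defi}
The functors $\Loc(U,-)$ are convex. Convexity is stable under filtered colimits, and both properties are stable under finite products. We use the same symbol for an element and its images under the injections.
\sk

Let $X$ be convex and $N\in\Loc$. We define a category $\cT_X(N)$ whose objects are triples $t=(M,P,x)$, consisting of a morphism $M\to N$, a Cauchy extension $M\to P$ and an element $x\in X(P)$. A morphism $t\to t'$ consists of a morphism $M\to M'$ over $N$ and an extension $P\to P'$ of it that sends $x$ to $x'$. By (G4) this is a preorder, which we denote by $\leq$. For a region $A\subseteq N$, the triples with $M\subseteq A$ form $\cT_X(A)$. We put
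\begin{equation}
TX(N)\,:=\,\pi_0\,\cT_X(N)\quad.
\end{equation}
This is a functor of $N$, and $x\mapsto (N,N,x)$ defines a natural map $X\to TX$.
\sk

We write $t\preceq t'$ if there is a region $M\subseteq Q\subseteq P$ with $x\in X(Q)$ and $(M,Q,x)\leq t'$. We call $Q$ a {\em witness}. Note that $t\leq t'$ implies $t\preceq t'$, which in turn implies that $t$ and $t'$ lie in the same connected component.

\begin{lem}\label{lem:directed}
The relation $\preceq$ is transitive. Each connected component of $\cT_X(N)$ is directed under $\preceq$ and has contractible nerve.
\end{lem}
\begin{proof}
Let $t\preceq t'\preceq t''$ with witnesses $Q$ and $Q'$, both regarded as regions of $P'$. They are linked, because $Q'$ contains the Cauchy region $M$ of $Q$. Hence $x\in X(Q\cap Q')$, and $Q\cap Q'$ is a witness for $t\preceq t''$.
\sk

Now let $t\preceq t'$ and $t\preceq t''$. The two witnesses are Cauchy regions of $P$ containing $M$. They are thus linked, and their intersection $Q$ is a witness for both relations. The extension $Q$ is compatible over $M$ with $M'$ and with $M''$. By Corollary \ref{cor:gluing} a), it is compatible with the hull $H$ of $M'\cup M''$ in $N$. The triple $(H,H\vee_M Q,x)$ is an upper bound for $t'$ and $t''$, with witnesses $M'\vee_M Q\subseteq P'$ and $M''\vee_M Q\subseteq P''$. It follows that having a common upper bound is an equivalence relation, so the components are directed.
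\sk

Each component is therefore a directed union of the full subcategories $\cT_{\bar t}=\{t : t\preceq\bar t\,\}$, and it remains to contract these. Write $\bar t=(\bar M,\bar P,\bar x)$. For $t\in\cT_{\bar t}$, let $R\subseteq P$ be the largest region to which $M\to\bar M\to\bar P$ extends. It contains every witness, so $r(t):=(M,R,x)$ is defined and
\begin{equation}\label{eqn:contraction}
t\,\geq\, r(t)\,\leq\,\bar t\quad.
\end{equation}
If $t_1\leq t_2$ in $\cT_{\bar t}$, then the region $M_2\vee_{M_1}R_1\subseteq P_2$ maps to $\bar P$ by the pushout property, and hence $R_1\subseteq R_2$. So $r$ is a functor, and \eqref{eqn:contraction} is a contraction.
\end{proof}

We say that $t=(M,P,x)$ is {\em supported in} a region $A\subseteq N$ if $x\in X(D_P(M\cap A))$. In this case the triple $t|_A:=(M\cap A,D_P(M\cap A),x)$ lies in $\cT_X(A)$ and satisfies $t|_A\leq t$.
\begin{lem}\label{lem:support}
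\begin{itemize}
\item[a)] If $s\in\cT_X(A)$ and $s\preceq t$, then $t$ is supported in $A$ and $s\preceq t|_A$.
\item[b)] If $t$ is supported in two linked regions $A$ and $B$, then it is supported in $A\cap B$.
\end{itemize}
\end{lem}
\begin{proof}
For a), a witness for $s\preceq t$ has a Cauchy region contained in $M\cap A$, so it lies in $D_P(M\cap A)$. For b), put $A'=D_P(M\cap A)$ and $B'=D_P(M\cap B)$. A curve of $P$ that meets $A'$ and $B'$ meets the linked regions $M\cap A$ and $M\cap B$, and hence it meets $M\cap A\cap B$. This shows that $A'$ and $B'$ are linked and that $A'\cap B'=D_P(M\cap A\cap B)$. The claim follows from convexity of $X$.
\end{proof}

\begin{propo}\label{prop:T}
Let $X$ be convex. Then $TX$ is convex and $X\to TX$ is a local equivalence. If $X$ is additive, then so is $TX$.
\end{propo}
\begin{proof}
If $s_1,s_2\in\cT_X(A)$ become connected in $\cT_X(N)$, they have a common upper bound $t$, and then $t|_A$ is a common upper bound in $\cT_X(A)$. So $TX(A)\to TX(N)$ is injective. If a class has representatives in $\cT_X(A)$ and in $\cT_X(B)$, then a common upper bound is supported in $A$ and in $B$. For linked $A$ and $B$ it is supported in $A\cap B$, so the class lies in $TX(A\cap B)$. This proves convexity.
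\sk

Let $\mathcal{J}$ be the category of pairs consisting of a Cauchy morphism $M\to P$ and an element $x\in X(P)$. Its morphisms are the commutative squares that preserve the elements. The map
\begin{equation}\label{eqn:hocolim}
\hocolim_{\mathcal{J}^\op}\,\Loc(P,-)~\longrightarrow~\hocolim_{\mathcal{J}^\op}\,\Loc(M,-)
\end{equation}
is a colimit of local equivalences. At $N$, its target is the nerve of $\cT_X(N)$, which is equivalent to $TX(N)$ by Lemma \ref{lem:directed}. Its source is the nerve of the category of diagrams $M\to P\to N$ with $x\in X(P)$. The diagrams for which $x$ has a given image $y\in X(N)$ form a component with terminal object $(N=N=N,y)$. Hence \eqref{eqn:hocolim} is equivalent to $X\to TX$.
\sk

Finally, let $X$ be additive and $t=(M,P,x)$. Choose $B\Subset P$ with $x\in X(B)$ and a Cauchy surface $S\subseteq M$ of $P$. By (G3) and (G1) there is a region $A\Subset M$ containing $S\cap(J^+_P(\ovr{B})\cup J_P^-(\ovr{B}))$. Then $B\subseteq D_P(A)$, so $t$ is supported in $A\Subset N$.
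\end{proof}

\begin{theo}\label{theo:localization}
For every convex $X$, the functor $T^\infty X:=\colim_k T^kX$ is local and $X\to T^\infty X$ is a local equivalence. Consequently, for every $m\geq 1$, the functor $L:\Loc_m\to\Loc_m[W^{-1}]$ is an $\infty$-categorical localization at $W$.
\end{theo}
\begin{proof}
Filtered colimits of sets are homotopy colimits, so $X\to T^\infty X$ is a local equivalence by Proposition \ref{prop:T}. Let $M\to P$ be Cauchy. The map $T^\infty X(M)\to T^\infty X(P)$ is injective by convexity. Given $x\in T^kX(P)$, the relation $(M,P,x)\leq(P,P,x)$ shows that its image in $T^{k+1}X(P)$ comes from $T^{k+1}X(M)$. So the map is also surjective.
\sk

Taking $X=\Loc(U,-)$, we see that all mapping spaces of the $\infty$-categorical localization are discrete. This $\infty$-category is therefore equivalent to its homotopy category, which is $\Loc_W$.
\end{proof}

\begin{cor}
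For every $m\geq 1$, the adjunction \eqref{eqn:intro} for the category $\Loc_m$ with the {\em empty} orthogonality relation is a Quillen equivalence.
\end{cor}
\begin{proof}
By \cite[Theorem 4.1 and Remark 4.3]{BCS}, this holds whenever the ordinary localization is an $\infty$-categorical one.
\end{proof}


\section{\label{sec:additive}Strictification theorem for additive AQFTs}
The previous section strictifies the underlying functor of an AQFT, but the resulting functor need not satisfy Einstein causality. To preserve this axiom we have to understand the maps \eqref{eqn:kappa}.

\subsection{\label{subsec:joint}Pairwise and joint causal disjointness}
For a triple $s=(M,P,(x_1,\dots,x_n))$ associated with a product of functors, we write $s^{(i)}=(M,P,x_i)$ for its components.
\begin{lem}\label{lem:merge}
Let $X_1,X_2$ be convex and $s\in\cT_{X_1\times X_2}(N)$. Suppose that $s^{(i)}\preceq t_i=(M_i,P_i,x_i)$ for $i=1,2$, and put $M_0=M_1\cap M_2$. Then there are Cauchy extensions $M_0\subseteq E_i\subseteq P_i$ with $x_i\in X_i(E_i)$, which are compatible over $M_0$ and satisfy $s\preceq(M_0,E_1\vee_{M_0}E_2,(x_1,x_2))$.
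\end{lem}
\begin{proof}
Write $s=(M,P,(x_1,x_2))$ and choose witnesses $Q_i\subseteq P$. Both $M_0$ and $Q_i$ map to $P_i$, so they are compatible over $M$. By Corollary \ref{cor:gluing} b), the pushout $M_0\vee_M(Q_1\cup Q_2)$ exists. It is the union of the two regions $E_i:=M_0\vee_M Q_i$, and $E_i$ embeds into $P_i$. The required witness is $Q_1\cup Q_2$.
\end{proof}

\begin{propo}\label{prop:products}
Let $X_1,\dots,X_n$ be convex, where $n\geq 2$.
\begin{itemize}
\item[a)] The map $T(\prod_iX_i)\to\prod_i TX_i$ is injective.
\item[b)] Suppose that all $X_i$ are additive. Let $A\subseteq N$ be a region and $\xi_i\in TX_i(A)$. If $(\xi_i,\xi_j)\in T(X_i\times X_j)(N)$ for all $i<j$, then $(\xi_1,\dots,\xi_n)\in T(\prod_iX_i)(A)$.
\end{itemize}
\end{propo}
\begin{proof}
For a) it suffices, by induction, to treat $n=2$. If $s$ and $\tilde s$ have the same image, choose common upper bounds $t_i$ of $s^{(i)}$ and $\tilde s^{(i)}$. Lemma \ref{lem:merge} gives regions $E_i,\tilde E_i\subseteq P_i$. They are linked, so $x_i\in X_i(E_i\cap\tilde E_i)$. The extension $(E_1\cap\tilde E_1)\vee_{M_0}(E_2\cap\tilde E_2)$ maps to both $E_1\vee_{M_0}E_2$ and $\tilde E_1\vee_{M_0}\tilde E_2$. This connects $s$ to $\tilde s$.
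\sk

For b), choose a representative $s_{ij}=s_{ji}$ over $N$ of each pair, and let $M_{ij}\subseteq N$ be its first entry. We proceed in three steps.
\sk

{\em Step 1: Choice of representatives.} Fix $i$ and let $B$ run through $A$ and the $M_{ij}$, $j\neq i$. We have $\xi_i\in TX_i(B)$. As $TX_i$ is additive, there is a region $B'\Subset B$ with $\xi_i\in TX_i(B')$. By Lemmas \ref{lem:directed} and \ref{lem:support}, we can choose a representative $t=(M,P,x_i)\in\cT_{X_i}(N)$ of $\xi_i$ that is supported in every $B'$ and satisfies $s_{ij}^{(i)}\preceq t$ for all $j\neq i$. Put
\begin{equation}
P^\circ\,:=\,\bigcap_B\big(M\cup D_P(M\cap B')\big)\quad,\qquad
F_i^\pm\,:=\,\Big(\bigcap_B J_N^\pm\big(\ovr{B'}\big)\Big)\setminus I_N^\mp(M)\quad.
\end{equation}
By Lemma \ref{lem:linked} a) and convexity, $P^\circ$ is a region and $x_i\in X_i(P^\circ)$. The sets $F_i^\pm$ are closed and satisfy $J^\pm(F_i^\pm)=F_i^\pm$. Hence $M_i:=N\setminus(F_i^+\cup F_i^-)$ is a region, and it contains $M$. Since $\ovr{B'}\subseteq B$, we have
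\begin{equation}\label{eqn:Fbound}
F_i^\pm\,\subseteq\, I^\pm_N(A)\cap I^\pm_N(M_{ij})\qquad\text{for all }j\neq i\quad.
\end{equation}
Let $(p,q)$ be a conflict for $N$ and $P^\circ$ over $M$, say with $q\in I^+(M)$. As $q\notin M$, a timelike curve through $q$ meets each $M\cap B'$, and it must do so before $q$. Proposition \ref{prop:gluing} c) gives $p\in I^+(M\cap B')$ for all $B$. Since $p\notin M$, it follows that $p\notin I^-(M)$, and so $p\in F_i^+$. In the case $q\in I^-(M)$ we get $p\in F_i^-$. Therefore $M_i$ and $P^\circ$ are compatible, and $t\preceq t_i:=(M_i,P_i,x_i)$ with $P_i:=M_i\vee_MP^\circ$. Note that $M_{ij}\subseteq M_i\cap M_j$.
\sk

{\em Step 2: The regions $A,M_1,\dots,M_n$ are pairwise linked.} Suppose that a curve meets $M_i$ and another member $Z$ of this list in disjoint intervals. By time reversal we may assume that it meets $M_i$ first. Between the two intervals there is a point $b\notin M_i\cup Z$. It lies in the future of a point of $M_i$, so $b\in F_i^+$. If $Z=A$, then \eqref{eqn:Fbound} gives $b\in I^+(A)\cap J^-(A)=A$. If $Z=M_j$, then $b\in F_j^-$, and \eqref{eqn:Fbound} gives $b\in I^+(M_{ij})\cap I^-(M_{ij})=M_{ij}\subseteq M_i$. Both cases are contradictory.
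\sk

{\em Step 3: Gluing.} By Lemma \ref{lem:support} a), $t_i$ is supported in $A$ and in every $M_j$. By Step 2 and Lemmas \ref{lem:linked} b) and \ref{lem:support} b), it is supported in $M_\ast:=A\cap M_1\cap\dots\cap M_n$. Lemma \ref{lem:merge} for $s_{ij}$ provides regions $E_{ij}\subseteq P_i$ and $E_{ji}\subseteq P_j$ that are compatible over $M_i\cap M_j$. Define
\begin{equation}
Q_i\,:=\,D_{P_i}(M_\ast)\cap\bigcap_{j\neq i}E_{ij}\quad.
\end{equation}
This is a Cauchy extension of $M_\ast$, and $x_i\in X_i(Q_i)$ by Lemma \ref{lem:linked} a) and convexity. The $Q_i$ are pairwise compatible over $M_\ast$, so by Corollary \ref{cor:gluing} c) they embed into a common Cauchy extension $Q$. The $i$-th component of $(M_\ast,Q,(x_1,\dots,x_n))$ is connected to $t_i$ through $(M_\ast,Q_i,x_i)$. Since $M_\ast\subseteq A$, this proves the claim.
\end{proof}

A {\em germ} is a compact subset $K$ of a spacetime $U$. We associate to it the functors
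\begin{equation}
X_K\,:=\,\colim_{V}\Loc(V,-)\quad,\qquad Y_K\,:=\,\colim_V\Loc_W(V,-)\quad,
\end{equation}
where the filtered colimits run over the regions $K\subseteq V\subseteq U$. The functor $X_K$ is convex. It is additive, because every such $V$ contains a region $V'$ with $K\subseteq V'\Subset V$. By Theorem \ref{theo:localization}, $X_K\to Y_K$ is a local equivalence with local target, and hence $Y_K\cong T^\infty X_K$. We call two elements of such functors orthogonal if they have orthogonal representatives.

\begin{propo}\label{prop:germs}
For germs $K_1,\dots,K_n$, the restriction map $Y_{K_1\sqcup\dots\sqcup K_n}\to\prod_iY_{K_i}$ is injective, and its image consists of the pairwise orthogonal tuples.
\end{propo}
\begin{proof}
Call a subfunctor a {\em summand} if its complement is a subfunctor too. Summands of convex functors are convex, and $T$ preserves disjoint unions. Consider data of the following type: additive convex functors $X_i$, summands $Z_{ij}\subseteq X_i\times X_j$ for $i<j$, and the summand $Z\subseteq\prod_iX_i$ of tuples all of whose pairs lie in the $Z_{ij}$.
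\sk

We claim that $(TX_i,TZ_{ij},TZ)$ is again of this type. By Proposition \ref{prop:products}, $T(X_i\times X_j)$ is a summand of $TX_i\times TX_j$, and hence so is $TZ_{ij}$. By the same proposition, $TZ$ injects into $\prod_iTX_i$, and a tuple whose pairs lie in the $TZ_{ij}$ has a representative $(M,P,(x_1,\dots,x_n))$. Since $Z_{ij}$ is a summand, we have $(x_i,x_j)\in Z_{ij}(P)$ for all $i<j$. So the tuple lies in $TZ$, which proves the claim.
\sk

Now start from $X_i=X_{K_i}$, $Z_{ij}=X_{K_i\sqcup K_j}$ and $Z=X_{K_1\sqcup\dots\sqcup K_n}$. These are data of the above type, because $\Loc$-morphisms preserve and reflect causal disjointness. Iterating $T$ and passing to the colimit, we find that $Y_{K_1\sqcup\dots\sqcup K_n}$ is the subfunctor of $\prod_iY_{K_i}$ of tuples whose pairs lie in the $Y_{K_i\sqcup K_j}$. By Subsection \ref{subsec:AQFT}, these are the pairwise orthogonal tuples.
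\end{proof}

\subsection{\label{subsec:free}Resolutions of free AQFTs}
Let $S$ be a $\bbZ$-graded set with a symmetric relation $\perp$. We denote by $\sA(S)$ the graded algebra generated by $S$ in which $s$ and $s'$ graded commute whenever $s\perp s'$. For $n\geq 1$, let $\sC_n(S)\subseteq\mathrm{Sym}^n(\bbK S[1])$ be spanned by the monomials $s_1\cdots s_n$ with $s_i\perp s_j$ for all $i\neq j$. The sum $\sC(S)=\bigoplus_{n\geq 1}\sC_n(S)$ is a coalgebra under the reduced unshuffle coproduct. Both constructions are functorial for maps that preserve the degree and the relation.

\begin{lem}\label{lem:Koszul}
Let $S\to S'$ be a natural transformation between functors from $\Loc$ to graded sets with a symmetric relation. Then $\sA(S)\to\sA(S')$ is a local equivalence in $\Fun(\Loc,\mathcal{A}lg)$ if and only if $\sC(S)\to\sC(S')$ is a local equivalence in $\Fun(\Loc,\mathcal{C}h)$.
\end{lem}
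\begin{proof}
We first recall why the natural map $\Omega\sC(S)\to\sA(S)$ from the cobar construction is a quasi-isomorphism, cf.\ \cite{Froberg}. The part of $\Omega\sC(S)$ with $n$ letters is
\begin{equation}
\Big(\bigoplus_{\und{s}\in S^n}\Pi_{\und{s}}\otimes s_1\otimes\dots\otimes s_n\Big)_{\Sigma_n}\quad.
\end{equation}
Here $\Pi_{\und{s}}$ is the subcomplex of the cellular chains of the permutohedron that is spanned by the ordered partitions of $\{1,\dots,n\}$ whose blocks consist of pairwise orthogonal letters. These cells are dual to the cones of the braid arrangement that make up the open set
\begin{equation}
\big\{\tau\in\bbR^n\,:\,\tau_i\neq\tau_j\text{ whenever }i\neq j\text{ and }s_i\not\perp s_j\big\}\quad,
\end{equation}
so $\Pi_{\und{s}}$ computes the homology of this set. Its components are convex. Hence the homology lies in degree $0$, with basis the orderings of the letters modulo transpositions of adjacent orthogonal ones. Coinvariants are exact in characteristic $0$, and we obtain the part of $\sA(S)$ with $n$ letters.
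\sk

The dg-algebra $\Omega\sC(S)$ is the union of the subalgebras $\Omega_n$ generated by $\sC_1(S),\dots,\sC_n(S)$, and $\Omega_n$ arises from $\Omega_{n-1}$ by attaching cells. Thus $\Omega_n$ is naturally the homotopy pushout of $\bbK\leftarrow\mathrm{Free}(\sC_n(S)[-2])\to\Omega_{n-1}$, where $\Omega_0=\bbK$ and $\mathrm{Free}$ is the free algebra functor. The ``if'' part follows by induction from the stability properties in Subsection \ref{subsec:local}.
\sk

Conversely, suppose that $\sA(S)\to\sA(S')$ is a local equivalence. It preserves the augmentations to the constant functor $\bbK$, which is local. Spaces of augmented maps are fibers of maps between unaugmented mapping spaces, so it is also a local equivalence of functors to augmented dg-algebras. Now apply the left adjoint functor of derived indecomposables. As $\Omega\sC(S)$ is object-wise cofibrant, the result is $\sC(S)[-1]\to\sC(S')[-1]$.
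\end{proof}

Comparing universal properties shows that the unit of a free theory is
\begin{equation}\label{eqn:freeunit}
\eta\,:\,\FFF(\cU)=\sA\Big(\coprod_\alpha\Loc(U_\alpha,-)\Big)~\longrightarrow~\sA\Big(\coprod_\alpha\Loc_W(U_\alpha,-)\Big)=\Lambda\FFF(\cU)\quad,
\end{equation}
where the summand with index $\alpha$ has degree $r_\alpha$. The associated map on $\sC_n$ is obtained from the maps
\begin{equation}\label{eqn:cells}
\Loc(U_{\alpha_1}\sqcup\dots\sqcup U_{\alpha_n},-)~\longrightarrow~\Loc_W^\perp(U_{\alpha_1},\dots,U_{\alpha_n};-)
\end{equation}
by linearizing, shifting, summing over $(\alpha_1,\dots,\alpha_n)$ and taking $\Sigma_n$-coinvariants. All four operations preserve local equivalences, the last one because it is a retract.

\subsection{The strictification theorem}
We call $\AAA\in\cA$ {\em good} if $\su(\eta_\AAA)$ is a local equivalence. Good theories are closed under sifted colimits. If $\AAA$ is good and satisfies the homotopy time-slice axiom, then $\su(\eta_\AAA)$ is a local equivalence between local functors, so $\eta_\AAA$ is an equivalence.

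\begin{theo}\label{theo:additive}
Let $m\geq 1$ and let $\AAA\in\AQFT(\ovr{\Loc_m})$ be additive and satisfy the homotopy time-slice axiom. For any projective cofibrant replacement $\AAA^{\mathrm{cof}}\to\AAA$, both arrows in
\begin{equation}
\AAA~\longleftarrow~\AAA^{\mathrm{cof}}~\longrightarrow~L^\ast L_!(\AAA^{\mathrm{cof}})
\end{equation}
are projective weak equivalences, and the theory on the right is strict. Moreover, $\bbL L_!\dashv L^\ast$ restricts to an equivalence between the $\infty$-category of additive theories with the homotopy time-slice axiom and the $\infty$-category of theories $\CCC$ on $\ovr{\Loc_W}$ for which $L^\ast\CCC$ is additive.
\end{theo}
\begin{proof}
For the first statement it suffices to show that every additive theory is good. Given a finite family $\cK=(K_\alpha,r_\alpha)_\alpha$ of germs and integers, let $\FFF(\cK)$ be the filtered colimit of the theories $\FFF((V_\alpha,r_\alpha)_\alpha)$ over all regions $V_\alpha\supseteq K_\alpha$. This is a homotopy colimit, so by \eqref{eqn:freeunit} its unit is
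\begin{equation}
\eta\,:\,\FFF(\cK)=\sA\Big(\coprod_\alpha X_{K_\alpha}\Big)~\longrightarrow~\sA\Big(\coprod_\alpha Y_{K_\alpha}\Big)\simeq\Lambda\FFF(\cK)\quad.
\end{equation}
By Proposition \ref{prop:germs}, the maps that replace \eqref{eqn:cells} are the local equivalences $X_K\to Y_K$ for $K=K_{\alpha_1}\sqcup\dots\sqcup K_{\alpha_n}$. Hence $\FFF(\cK)$ is good by Lemma \ref{lem:Koszul}. It is additive because the $X_{K_\alpha}$ are.
\sk

Let $\cA_0\subseteq\cA$ be the closure of the $\FFF(\cK)$ under sifted colimits. All its objects are good and additive. The $\FFF(\cK)$ are closed under finite coproducts, so $\cA_0$ is the closure of a set of objects under all colimits, and its inclusion has a right adjoint. Let $\AAA_0\to\AAA$ be the counit at an additive theory $\AAA$. It induces equivalences on mapping spaces out of every $\FFF(K,r)$. For the cone $\mathfrak{N}\in\Fun(\Loc,\mathcal{C}h)$ of the underlying map, this means that
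\begin{equation}
\holim_{V\supseteq K}\mathfrak{N}(V)\,\simeq\,0\qquad\text{for every germ }K\quad.
\end{equation}
Exhaust $N\in\Loc$ by regions $A_1\Subset A_2\Subset\cdots$. The map $\mathfrak{N}(A_j)\to\mathfrak{N}(A_{j+1})$ factors through this homotopy limit for $K=\ovr{A_j}\subseteq N$, so it vanishes in homology. Since $\AAA_0$ and $\AAA$ are additive, we get $\mathfrak{N}(N)\simeq\colim_j\mathfrak{N}(A_j)\simeq 0$. Thus $\AAA\simeq\AAA_0$ is good.
\sk

The first statement shows that $\bbL L_!$ maps the first of the two $\infty$-categories to the second, and that the unit is an equivalence there. If $L^\ast\CCC$ is additive, then $\eta_{L^\ast\CCC}$ is an equivalence. By the triangle identity and conservativity of $L^\ast$, so is the derived counit at $\CCC$.
\end{proof}

\begin{rem}
The proofs of Theorems \ref{theo:localization} and \ref{theo:additive} use the metric only through its causal structure and through (G4). For $m\geq 3$, conformal embeddings of connected manifolds are determined by their $2$-jet at a point, so (G4) holds for them too. Both theorems are therefore also valid for locally covariant {\em conformal} AQFTs in dimension $m\geq 3$.
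\end{rem}


\section{\label{sec:failure}Obstruction to strictification for non-additive AQFTs}

\subsection{A necessary and sufficient criterion}
We first show that the maps \eqref{eqn:kappa} control the strictification problem for arbitrary theories.
\begin{lem}\label{lem:forget}
The functor $\su$ sends $\widehat{W}$-equivalences in $\cA$ to local equivalences.
\end{lem}
\begin{proof}
Let $\mathcal{E}$ be the class of morphisms $\phi$ in $\cA$ such that $\su(\phi\amalg\id_\CCC)$ is a local equivalence for all $\CCC\in\cA$. It contains the equivalences and satisfies two-out-of-three. It is closed under finite coproducts and sifted colimits of arrows, hence under all colimits, and hence under cobase change. So $\mathcal{E}$ is strongly saturated, and by \cite[Proposition 5.5.4.15]{HTT} it suffices to show that $\widehat{W}\subseteq\mathcal{E}$.
\sk

Let $\phi:\FFF(P,r)\to\FFF(M,r)$ be in $\widehat{W}$. The condition on $\CCC$ is stable under sifted colimits, so we may take $\CCC=\FFF(\cU)$. Then $\phi\amalg\id_\CCC$ is of the form $\sA(S)\to\sA(S')$. The associated map on $\sC_n$ is obtained, by the four operations listed after \eqref{eqn:cells}, from maps of corepresentable functors. These are induced by disjoint unions of identities and copies of $M\to P$, which are Cauchy morphisms. The claim follows from Lemma \ref{lem:Koszul}.
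\end{proof}

\begin{propo}\label{prop:criterion}
\begin{itemize}
\item[a)] Let $\BBB$ be the $\widehat{W}$-localization of $\FFF:=\FFF((U_1,0),\dots,(U_n,0))$. If $\BBB$ is weakly equivalent to a strict theory, then $\kappa_{\und{U}}$ is bijective for all $N$.
\item[b)] The adjunction \eqref{eqn:intro} for $\ovr{\Loc}$ is a Quillen equivalence if and only if all the maps \eqref{eqn:kappa} are bijective.
\end{itemize}
\end{propo}
\begin{proof}
For a), let $\lambda:\FFF\to\BBB$ be the localization map. Since $\Lambda\FFF$ is local, we have $\eta_\FFF\simeq\beta\lambda$ for some $\beta:\BBB\to\Lambda\FFF$. Since $\BBB$ lies in the essential image of $L^\ast$, we have $\lambda\simeq\beta'\eta_\FFF$ for some $\beta':\Lambda\FFF\to\BBB$. The universal property of $\lambda$ gives $\beta'\beta\simeq\id$. The theories in \eqref{eqn:freeunit} have zero differential, so the homology of $\beta\beta'$ is an endomorphism of $L^\ast L_!\FFF$ under $\FFF$. It is the identity, by the universal property of $L_!\FFF$. Hence $\beta$ is an equivalence and $\eta_\FFF$ is a $\widehat{W}$-equivalence.
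\sk

By Lemmas \ref{lem:forget} and \ref{lem:Koszul}, the associated map on $\sC_n$ is a local equivalence. Its direct summand in which each index $1,\dots,n$ occurs once is a shift of
\begin{equation}
\bbK\,\Loc(U_1\sqcup\dots\sqcup U_n,-)~\longrightarrow~\bbK\,\Loc_W^\perp(\und{U};-)\quad.
\end{equation}
By Theorem \ref{theo:localization} and two-out-of-three, the linearization of $\kappa_{\und{U}}$ is a local equivalence between local functors. So $\kappa_{\und{U}}$ is bijective.
\sk

In b), necessity follows from a). If all $\kappa_{\und{U}}$ are bijective, then the maps \eqref{eqn:cells} are local equivalences by Theorem \ref{theo:localization}. So all $\FFF(\cU)$ are good, and therefore all theories are good. The derived unit is then an equivalence on local objects, and the counit is an equivalence as in the proof of Theorem \ref{theo:additive}.
\end{proof}

\subsection{A counterexample in dimension at least three}
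Let $m\geq 3$ and let $N=\bbR\times\bbR^{m-1}$ be Minkowski spacetime, with coordinates $(t,z)$ and metric $g$. Indices $j$ are taken modulo $4$. Consider the vertices
\begin{equation}
z_1=(0,0)\quad,\quad z_2=(1,0)\quad,\quad z_3=(1,1)\quad,\quad z_4=(0,1)
\end{equation}
of the unit square in $\bbR^2\subseteq\bbR^{m-1}$. Put $t_j=0$ for odd $j$ and $t_j=1$ for even $j$. The points $e_j=(t_j,z_j)$ are the corners of a null quadrilateral. A quarter turn of the square combined with $t\mapsto 1-t$ is a time-reversing isometry $\rho$ with $\rho(e_j)=e_{j+1}$. Define the truncated cones
\begin{equation}
S_j\,:=\,\big\{z_j+w\,:\,|w|<\tfrac{1}{10}\,,~w\cdot(z_j-z_{j-1})>\tfrac12|w|\big\}\,\subseteq\,\bbR^{m-1}\quad,
\end{equation}
and let $B_j=\{(t,z):|t-t_j|<\mathrm{dist}(z,\bbR^{m-1}\setminus S_j)\}$ be the Cauchy development of $\{t_j\}\times S_j$. The arc
\begin{equation}
\Xi_1\,:=\,\big\{\big(0,(1-\cos\theta,-\sin\theta)\big)\,:\,0<\theta<\tfrac1{10}\big\}
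\end{equation}
lies in $B_1\cap\partial J^-(e_2)$ and accumulates at $e_1$. We put
\begin{equation}
U_1\,:=\,B_1\cap I^+(\Xi_1)\,\subseteq\,\{t>0\}\setminus J^-(e_2)\quad,
\end{equation}
and $\Xi_{j+1}:=\rho(\Xi_j)$, $U_{j+1}:=\rho(U_j)$. The region $U_1$ is connected, because the sets $B_1\cap I^+(a)$, $a\in\Xi_1$, are convex and overlap for nearby $a$.
\sk

Choose a smooth function $\varphi_j$ on $N$ that vanishes outside $U_j$, such that $e^{2\varphi_j}g$ has non-zero scalar curvature on a dense subset of $U_j$. Such a function exists by Baire's theorem, since non-vanishing at a given point of $U_j$ is an open and dense condition on $\varphi_j$. The spacetime $N_j:=(N,e^{2\varphi_j}g)$ has the same causal structure as $N$, and no point of $\Xi_j$ has a flat neighborhood in $N_j$. Put $R_j:=N\setminus J^+(\ovr{U_j})$ for odd $j$ and $R_j:=N\setminus J^-(\ovr{U_j})$ for even $j$. This is a Cauchy region of both $N_j$ and $N$. We obtain $\Loc_W$-morphisms
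\begin{equation}
\mu_j\,:=\,\big(N_j\leftarrow R_j\to N\big)\quad,\qquad u_j\,:=\,\mu_j|_{U_j}\,:\,U_j\longrightarrow N\quad,
\end{equation}
where from now on $U_j$ carries the metric of $N_j$.

\begin{lem}\label{lem:pairwise}
The morphisms $u_1,\dots,u_4$ are pairwise orthogonal.
\end{lem}
\begin{proof}
The region $B_1\cap\{t<0\}\subseteq R_1$ is Cauchy in $B_1$ for both metrics. Hence $u_1$ factors in $\Loc_W$ through the flat inclusion $B_1\to N$, and similarly for all $u_j$. Since $B_j$ and $B_{j+2}$ are causally disjoint, we get $u_j\perp u_{j+2}$.
\sk

Let $(t,z)\in\ovr{U_1}$ and $z_2+w\in S_2$. From $|z-z_1|\leq\frac1{10}$ we get $w\cdot(z_2-z)>0$. Together with $(t,z)\notin I^-(e_2)$, this gives
\begin{equation}
|z_2+w-z|\,>\,|z_2-z|\,\geq\,1-t\,>\,0\quad.
\end{equation}
So $\ovr{U_1}$ is causally disjoint from $B_2$. In particular $B_2\subseteq R_1$, and the inclusion $B_2\to N$ equals $\mu_1|_{B_2}$. Thus $u_1$ and $u_2$ factor through the restrictions of $\mu_1$ to two causally disjoint regions of $N_1$, which proves $u_1\perp u_2$. The remaining pairs follow by symmetry.
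\end{proof}

The reason why the four morphisms are not jointly orthogonal is a cyclic ordering constraint. A zig-zag from $N$ to $U_1\sqcup\dots\sqcup U_4$ that visits a point of $\Xi_j$ has to visit a point of $\Xi_{j+1}$ at a later stage, so it cannot be finite.
\begin{lem}\label{lem:notjoint}
No $\Loc_W$-morphism $u:U_1\sqcup\dots\sqcup U_4\to N$ restricts to $u_1,\dots,u_4$.
\end{lem}
\begin{proof}
Call a $\Loc_W$-morphism $c:C\to N$ a {\em chart}. For $a\in\Xi_j$, we say that $c$ {\em contains $a$ at $p\in C$} if there are a region $V\ni a$ of $N_j$ and a $\Loc$-morphism $f:V\to C$ with $f(a)=p$ and $c\,L(f)=\mu_j|_V$. The chart $\id_N$ contains no such point, because $N$ is flat.
\sk

{\em Step 1: A crossing number.} Let $G(C)$ be the set of maximal future-directed timelike geodesics of $C$, parametrized by proper time on an arbitrary non-empty open interval. Maximal extension makes $G$ a functor on $\Loc$. It sends all morphisms to injections by (G1), and Cauchy morphisms to bijections by (G2). It thus descends to a functor on $\Loc_W$ that sends all morphisms to injections.
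\sk

Fix $a\in\Xi_j$ and a straight line $\gamma\in G(N)$ with $\gamma(0)=a$. For a chart $c$, let $\gamma_c:I_c\to C$ be the preimage of $\gamma$ under $G(c)$, where $I_c:=\emptyset$ if there is none. Call $c$ {\em marked} if $0\in I_c$ and $c$ contains $a$ at $\gamma_c(0)$. If $c$ is not marked, call a function $h:I_c\to\bbZ/2$ {\em admissible} if it is constant. If $c$ is marked, call $h$ admissible if it differs by a constant from the indicator function of $\{s>0\}$. The pairs $(c,h)$ with $h$ admissible form a presheaf on $\Loc$ under restriction. It inverts $W$, because for $I_c\neq\emptyset$ the admissible functions form a $\bbZ/2$-torsor, and Cauchy restrictions preserve the condition $I_c\neq\emptyset$. We apply the Yoneda lemma in $\Loc_W$ to the element $(\id_N,0)$. This yields admissible functions $h_c$ for all charts $c$, which are compatible with restriction along $\Loc$-morphisms and satisfy $h_{\id_N}=0$.
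\sk

For odd $j$, the geodesic $\gamma_{\mu_j}$ agrees with $\gamma$ for $s<0$, where it runs in $R_j$. It passes through $a$ at $s=0$ and then enters $U_j$. So $\mu_j$ is marked, and $h_{\mu_j}$ equals $0$ for $s<0$ and $1$ for $s>0$. For even $j$, it equals $0$ for $s>0$ and $1$ for $s<0$. In both cases $I_{u_j}\neq\emptyset$ and $h_{u_j}=1$.
\sk

{\em Step 2: Zig-zags.} Suppose that $u$ exists. A zig-zag representing it gives charts $c_0=\id_N,c_1,\dots,c_k=u$, such that $u$ factors through each $c_l$, and of any two consecutive charts one is a restriction of the other along a $\Loc$-morphism. For every $(a,\gamma)$ as in Step 1, all $I_{c_l}$ are non-empty and $h_{c_k}=1$. Two consecutive functions $h_{c_l}$ that are both constant have the same value. Therefore:
\begin{equation}\label{eqn:later}
\text{If }h_{c_l}=0\text{, then }c_{l'}\text{ contains }a\text{ for some }l'>l\quad.
\end{equation}
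Applying this to $l=0$, we see that some chart of the zig-zag contains a point of $\bigcup_j\Xi_j$. Let $l$ be the largest index for which $c_l$ contains such a point $a$. By symmetry we may assume that $a\in\Xi_1$. Let $V\ni a$ be a region as in the definition of containment.
\sk

Choose $o\in V\cap I^-(a)$. Then $o\in R_1$ and $o\in I^-(e_2)$. As $\Xi_2$ accumulates at $e_2$, there is a point $a'\in\Xi_2\cap I^+(o)$. Let $\gamma'$ be the timelike line with $\gamma'(0)=a'$ and $\gamma'(s_0)=o$, where $s_0<0$, and consider the functions $h'_c$ associated with $(a',\gamma')$. The inclusion $V\cap R_1\to N$ is a restriction of both $c_l$ and $\id_N$, so $s_0$ lies in the domain of $h'_{c_l}$ and $h'_{c_l}(s_0)=0$. If $c_l$ were marked for $(a',\gamma')$, then $h'_{c_l}$ would agree with $h'_{\mu_2}$ near $0$, and hence it would equal $1$ for all $s<0$. So $c_l$ is not marked and $h'_{c_l}=0$. By \eqref{eqn:later}, a later chart contains $a'$. This contradicts the choice of $l$.
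\end{proof}

\begin{theo}\label{theo:failure}
Let $m\geq 3$. The $\widehat{W}$-localization of $\FFF((U_1,0),\dots,(U_4,0))$ is an AQFT on $\ovr{\Loc_m}$ that satisfies the homotopy time-slice axiom and is not projectively weakly equivalent to any strict theory. In particular, the adjunction \eqref{eqn:intro} for $\ovr{\Loc_m}$ is not a Quillen equivalence.
\end{theo}
\begin{proof}
By Lemmas \ref{lem:pairwise} and \ref{lem:notjoint}, the map $\kappa_{(U_1,\dots,U_4)}$ is not surjective. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\begin{rem}
The construction needs two spatial dimensions for the arcs $\Xi_j$. For $m=2$, Proposition \ref{prop:criterion} b) reduces the strictification problem for non-additive theories to a question about the ordinary category $\Loc_2[W^{-1}]$, which we leave open.
\end{rem}


\appendix

\section{\label{app:gluing}Gluing of Cauchy extensions}
In this appendix we prove Proposition \ref{prop:gluing}. As in \cite{CBG}, the idea is to glue along a maximal common region, so that the only possible obstruction is a failure of the Hausdorff property.

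\begin{proof}[Proof of a)]
Regard $N$ and $P$ as regions of a spacetime $Q$. By Lemma \ref{lem:linked} a), $N\cup P$ is a region in which $N$ is Cauchy. Let $f:N\to Q'$ and $f':P\to Q'$ agree on $M$. By (G4) they agree on $N\cap P$. On the region $f'^{-1}(f(N))\subseteq P$, the morphism $f^{-1}f'$ to $N\subseteq Q$ agrees with the inclusion on $M$, and hence everywhere. So $f(p)=f'(q)$ implies $p=q$. Thus $f$ and $f'$ glue to an open embedding of $N\cup P$. Its image is a region, again by Lemma \ref{lem:linked} a).
\end{proof}

\begin{proof}[Proof of b)]
Extensions of $M\to N$ are unique by (G4). By a), the regions that admit one are closed under binary unions. They therefore form a directed family, whose union is $R$.
\end{proof}

\begin{proof}[Proof of c)]
Regard $R$ as a region of both $N$ and $P$. Let $\Gamma$ be the set of pairs $(p,q)\in N\times(P\setminus R)$ such that some sequence $r_k\in R$ converges to $p$ in $N$ and to $q$ in $P$. For such a pair we have $p\notin R$, since limits in $P$ are unique. If $q\in I_P^+(B)$, choose $b\ll b'\ll q$ with $b,b'\in B$. For large $k$ we have $b'\ll r_k$ in $P$, hence in $R$, and hence in $N$. By (G3) we get $p\in J_N^+(b')\subseteq I^+_N(B)$. The past case is analogous.
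\sk

Let $R'$ be the set of points of $R$ that lie in both $N'$ and $P'$. Suppose that $N'$ and $P'$ are compatible. Their embeddings into $N'\vee_MP'$ agree on $R'$ by (G4), and the intersection of their images lies in $R$ by maximality. For a conflict $(p,q)\in N'\times P'$, the sequence $r_k$ would eventually lie in $R'$. Then $p$ and $q$ would have the same image, contradicting $q\notin R$.
\sk

Conversely, suppose that $N'\times P'$ contains no conflict, and let $Q$ be the space obtained by gluing $N'$ and $P'$ along $R'$. If $Q$ were not Hausdorff, some sequence in $R'$ would converge to points $p\in N'\setminus R'$ and $q\in P'\setminus R'$. If $q\in R$, then $q=p$ lies in $R'$, and otherwise $(p,q)$ is a conflict. Both are excluded, so $Q$ is an oriented and time-oriented Lorentzian manifold.
\sk

The closed set $Q\setminus N'=P'\setminus R'$ is the disjoint union of the two sets $P^\pm:=P'\setminus I_{P'}^\mp(R')$, which are therefore closed in $Q$. Inside $P'$ we have $J^\pm(P^\pm)=P^\pm$. It follows that a curve of $Q$ that meets $P^+$ stays in it towards the future, and one that meets $P^-$ stays in it towards the past. So each curve runs through $P^-$, $N'$ and $P^+$ in three consecutive intervals, of which the outer two are closed and possibly empty. The middle one is non-empty, because otherwise the curve would be a curve of $P'$ that misses $R'$. Hence every curve of $Q$ meets $N'$ in a single curve of $N'$. Every Cauchy surface of $N'$ is thus a Cauchy surface of $Q$, so $Q$ is globally hyperbolic and $N'$ is a region. Finally, a curve meets $R'$ in an interval. As $P'$ is open, this interval is adjacent to the intervals in $P^\pm$ whenever these are non-empty. So $P'$ is a region of $Q$ as well.
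\end{proof}


\section{\label{app:connected}Connected spacetimes}
The category considered in \cite{BCS} is the full subcategory $\Loc^{\mathrm{c}}\subseteq\Loc$ of connected spacetimes. Additivity on $\Loc^{\mathrm{c}}$ is defined with connected relatively compact regions, which are cofinal among all relatively compact regions of a connected spacetime.
\begin{propo}
Theorems \ref{theo:additive} and \ref{theo:failure}, and the localization statement of Theorem \ref{theo:localization}, hold for $\Loc^{\mathrm{c}}$.
\end{propo}
\begin{proof}
We write $M_i$ for the connected components of $M\in\Loc$. A Cauchy morphism induces a bijection on components and is Cauchy on each of them. Left Kan extension of space-valued functors along $\Loc^{\mathrm{c}}\subseteq\Loc$ sends $X$ to $M\mapsto\coprod_iX(M_i)$. It preserves local functors, local equivalences and corepresentable functors. Hence the $\infty$-categorical localization of $\Loc^{\mathrm{c}}$ embeds fully faithfully into that of $\Loc$, so it is an ordinary category.
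\sk

For an AQFT $\AAA$ on $\ovr{\Loc^{\mathrm{c}}}$, put $E\AAA(M):=\bigotimes_i\AAA(M_i)$. An infinite tensor product is understood as the filtered colimit of the finite ones along the units. Distinct components of a region are causally disjoint, so $E\AAA$ is an AQFT on $\ovr{\Loc}$ that restricts to $\AAA$. The functor $E$ is left adjoint to restriction, and it is left Quillen. Both $E$ and restriction preserve weak equivalences, additivity, strictness and the homotopy time-slice axiom, where for $E$ we use the K\"unneth formula. By adjunction, $E$ therefore commutes with the reflection $L^\ast L_!$ onto strict theories and with $\widehat{W}$-localization.
\sk

In particular $E(\eta_\AAA)\simeq\eta_{E\AAA}$. Restricting back to $\Loc^{\mathrm{c}}$ gives the first statement of Theorem \ref{theo:additive}, and the second follows from it as before. The spacetimes $U_j$ in Theorem \ref{theo:failure} are connected, so the theory constructed there is equivalent to $E\BBB^{\mathrm{c}}$, where $\BBB^{\mathrm{c}}$ is the $\widehat{W}$-localization of the corresponding free theory on $\ovr{\Loc^{\mathrm{c}}}$. If $\BBB^{\mathrm{c}}$ were weakly equivalent to a strict theory, then so would be $E\BBB^{\mathrm{c}}$, contradicting Theorem \ref{theo:failure}.
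\end{proof}


\end{document}
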